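\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathrm A}
\newcommand{\W}{\mathrm W}
\newcommand{\Pu}{\mathrm P}
\newcommand{\hA}{\widehat{\mathrm A}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hZ}{\widehat{\mathbb Z}}
\newcommand{\FF}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sph}{\mathrm{sp}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\wt}{\widetilde}

\title[Profinite rigidity of spherical type Artin groups]{Profinite rigidity of spherical type Artin groups among all Artin groups}
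\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Artin group of spherical type, irreducible or not, is profinitely rigid within the class of all Artin groups. More generally, the finite quotients of an arbitrary Artin group determine the number of connected components of its Coxeter graph and the isomorphism types of the spherical components. The proof rests on a study of the factorizations of the profinite completion into commuting subgroups, and it needs no computer calculation. We also show that Artin groups whose components are spherical or affine are distinguished from one another by their finite quotients.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Coxeter graph} $\Gamma$ is given by a finite vertex set $S$ and by labels $m_{s,t}=m_{t,s}\in\{2,3,\dots,\infty\}$ for distinct $s,t\in S$. The vertices $s$ and $t$ are joined by an edge when $m_{s,t}\ge3$. The \emph{Artin group} of $\Gamma$ is
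\[
\A[\Gamma]=\langle S\mid \underbrace{sts\cdots}_{m_{s,t}}=\underbrace{tst\cdots}_{m_{s,t}}\ \text{ whenever } m_{s,t}\neq\infty\rangle,
\]
and adding the relations $s^2=1$ gives the \emph{Coxeter group} $\W[\Gamma]$. Both groups are direct products over the connected components of $\Gamma$, and they are \emph{irreducible} if $\Gamma$ is connected. One says that $\Gamma$ and $\A[\Gamma]$ are \emph{of spherical type} if $\W[\Gamma]$ is finite. The connected graphs of spherical type are $A_n$ ($n\ge1$), $B_n$ ($n\ge3$), $D_n$ ($n\ge4$), $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$ and the dihedral graphs $I_2(m)$ ($m\ge4$). The braid group on $n$ strands is $\B_n=\A[A_{n-1}]$.

The isomorphism problem asks which Coxeter graphs have isomorphic Artin groups. Paris \cite{Par04} showed that two graphs of spherical type with isomorphic Artin groups are isomorphic. Hughes, Ng, Ragosta, Scherich and Verberne \cite[Theorem A]{HNRSV} extended this to spherical and affine graphs.

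We are concerned with the profinite version of this problem. Write $\F(G)$ for the set of isomorphism classes of finite quotients of a finitely generated group $G$, and $\widehat G$ for its profinite completion. The two carry the same information (Theorem \ref{thm-DFPR}). A group $G$ is \emph{profinitely rigid in a class} containing it if every $H$ in the class with $\F(H)=\F(G)$ is isomorphic to $G$.

Following work of Marin \cite{Mar12} on types $A$, $D$ and odd dihedral types, Gavazzi, Haladjian and Paris \cite[Theorem 1.1]{GHP} proved that \emph{irreducible} Artin groups of spherical type are profinitely rigid among Artin groups \emph{of spherical type}. The case of two irreducible groups was obtained independently in \cite[Theorem D]{HNRSV}. In the other direction, Nyberg-Brodda \cite{NB26} showed that for $n\ge4$ the group $\B_n$ is not profinitely rigid among finitely generated residually finite groups. The introduction of \cite{HNRSV} suggests that braid groups may still be profinitely rigid among all Artin groups, as Liu \cite{Liu26} proved for right-angled Artin groups. Our main result confirms this, and removes both restrictions from the theorem of \cite{GHP}.

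\begin{thm}\label{mainthm}
Let $\Gamma$ be a Coxeter graph of spherical type and let $\Omega$ be any Coxeter graph. If $\widehat{\A[\Gamma]}\cong\widehat{\A[\Omega]}$, then $\Gamma\cong\Omega$.
\end{thm}

\begin{corl}
Artin groups of spherical type are profinitely rigid in the class of all Artin groups.
\end{corl}

In particular, the main theorem of \cite{Par04} holds with no assumption on the second graph.

\begin{corl}
If $\Gamma$ is of spherical type and $\A[\Gamma]\cong\A[\Omega]$, then $\Gamma\cong\Omega$.
\end{corl}

Theorem \ref{mainthm} is a special case of a statement about arbitrary Artin groups. Let $\Gamma_\sph$ be the union of the connected components of $\Gamma$ that are of spherical type, and let $\Gamma_\ns$ be the union of the others.

\begin{thm}\label{thm-general}
Let $\Gamma$ and $\Omega$ be Coxeter graphs. Then $\widehat{\A[\Gamma]}\cong\widehat{\A[\Omega]}$ if and only if $\Gamma_\sph\cong\Omega_\sph$ and $\widehat{\A[\Gamma_\ns]}\cong\widehat{\A[\Omega_\ns]}$. In this case $\Gamma$ and $\Omega$ have the same number of connected components.
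\end{thm}

The same method gives a profinite version of \cite[Theorem A]{HNRSV}.

\begin{thm}\label{thm-affine}
Suppose that every connected component of $\Gamma$ and of $\Omega$ is of spherical or affine type. If $\widehat{\A[\Gamma]}\cong\widehat{\A[\Omega]}$, then $\Gamma\cong\Omega$.
\end{thm}

We do not know whether the hypothesis on $\Omega$ can be dropped in Theorem \ref{thm-affine}.

All these results come from the next theorem. It is a profinite counterpart, valid for every irreducible Artin group, of the result of \cite[Section 4]{Par04} that an irreducible Artin group of spherical type is not the product of two commuting non-central subgroups.

\begin{thm}\label{thm-factor}
Let $\Gamma$ be a connected Coxeter graph with at least two vertices. Suppose that $\widehat{\A[\Gamma]}=XY$, where $X$ and $Y$ are subgroups with $[X,Y]=1$. After possibly exchanging $X$ and $Y$, the following hold.
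\begin{enumerate}
\item[(i)] The image of $X$ in every finite quotient of $\W[\Gamma]$ is central.
\item[(ii)] If $\Gamma$ is of spherical type, the image of $X$ in the abelianization of $\widehat{\A[\Gamma]}$ lies in the closure of the image of $Z(\A[\Gamma])$. Otherwise this image is trivial.
\end{enumerate}
\end{thm}

\begin{rem}
Marin \cite[Question 2]{Mar12} asked whether, in spherical type, the centre of the completion is generated by the centre of the Artin group. Theorem \ref{thm-factor} answers this modulo commutators (Corollary \ref{cor-centre}). For irreducible non-spherical types, the $K(\pi,1)$ conjecture implies that $\A[\Gamma]$ itself has trivial centre \cite{JS23}, and a proof of that conjecture has been announced in \cite{OAI26}. We use neither statement.
\end{rem}

The strategy is as follows. We prove Theorem \ref{thm-factor} with a classical cocycle that counts reflections. We then use it to pair the components of $\Gamma$ with those of $\Omega$, in such a way that paired components share several invariants. Finally, these invariants separate the connected graphs of spherical type. The last step uses Kolay's theorem \cite{Kol23} on quotients of braid groups. The determination of the smallest quotients in types $E$ and $H$, on which \cite{GHP} and \cite{HNRSV} rely, is not needed for Theorems \ref{mainthm} and \ref{thm-general}.

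Section \ref{sec-prelim} contains preliminaries. Theorem \ref{thm-factor} is proved in Section \ref{sec-factor}, and the pairing is constructed in Section \ref{sec-pairing}. Theorems \ref{mainthm} and \ref{thm-general} are proved in Section \ref{sec-spherical}, and Theorem \ref{thm-affine} in Section \ref{sec-affine}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Profinite completions}
We refer to \cite{RZ10} for background. Our groups are not assumed to be residually finite, and we use the same letter for an element of $G$ and for its image in $\widehat G$. Homomorphisms between profinite groups are continuous. Recall that a homomorphism from $G$ to a profinite group extends uniquely to $\widehat G$, that completion commutes with finite direct products, and that the closure in $\widehat G$ of a finite index subgroup $H$ of $G$ is $\widehat H$.

\begin{thm}[Dixon--Formanek--Poland--Ribes \cite{DFPR}]\label{thm-DFPR}
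Two finitely generated groups $G$ and $H$ satisfy $\widehat G\cong\widehat H$ if and only if $\F(G)=\F(H)$.
\end{thm}

The following cancellation argument goes back to Baumslag \cite{Bau74}.

\begin{lem}\label{lem-cancel}
Let $L,M,N$ be finitely generated groups. If $\widehat L\times\widehat M\cong\widehat L\times\widehat N$, then $\widehat M\cong\widehat N$.
\end{lem}

\begin{proof}
For a finitely generated profinite group $G$, let $G_{(n)}$ be its quotient by the intersection of the open normal subgroups of index at most $n$. This is a finite group, and $(G\times H)_{(n)}=G_{(n)}\times H_{(n)}$. The Krull--Remak--Schmidt theorem for finite groups gives $\widehat M_{(n)}\cong\widehat N_{(n)}$ for all $n$. Hence $\F(M)=\F(N)$.
\end{proof}

\subsection{Coxeter groups and Artin groups}
The facts about Coxeter groups used below can be found in \cite{Hum90}. Write $\A=\A[\Gamma]$ and $\W=\W[\Gamma]$, and let $\theta:\A\to\W$ be the natural map. Let $\K$ be the set of classes of the equivalence relation on $S$ generated by the edges with odd label, and put $b(\Gamma)=|\K|$. Generators in the same class are conjugate in $\A$. The abelianizations of $\A$ and $\W$ are $\Z^\K$ and $(\Z/2)^\K$. We denote by
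\[
\ell=(\ell_\kappa)_{\kappa\in\K}:\hA\longrightarrow\hZ^{\K}
\]
the abelianization map of $\hA$, so that $\ell_\kappa(s)$ is $1$ for $s\in\kappa$ and $0$ for the other generators. The set $T$ of reflections of $\W$ is the disjoint union of the conjugacy classes $T_\kappa\supseteq\kappa$, for $\kappa\in\K$.

The group $\W$ acts faithfully on the real vector space $V$ with basis $(\alpha_s)_{s\in S}$ by
\[
s\cdot\alpha_s=-\alpha_s,\qquad s\cdot\alpha_t=\alpha_t+2\cos(\pi/m_{s,t})\,\alpha_s\quad(t\neq s).
\]
It preserves a symmetric bilinear form for which the $\alpha_s$ are unit vectors. The entries of these matrices generate a ring which is a finitely generated free $\Z$-module. So $\W$ embeds in some $\GL_d(\Z)$, and in particular it is residually finite.

\begin{lem}\label{lem-class-size}
Suppose that $\Gamma$ is connected and not of spherical type. For every $\kappa\in\K$ and every prime power $p^a$, there is a finite quotient of $\W$ in which the image of $T_\kappa$ has cardinality divisible by $p^a$.
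\end{lem}

\begin{proof}
Let $s\in\kappa$. The span of the orbit $\W\cdot\alpha_s$ is invariant. If it contains $\alpha_t$, and $u$ is adjacent to $t$, then it contains $u\cdot\alpha_t-\alpha_t$ and hence $\alpha_u$. Thus the orbit spans $V$. Since $\W$ is infinite and acts faithfully, the orbit is infinite. The reflection $wsw^{-1}$ determines $w\cdot\alpha_s$ up to sign, so $T_\kappa$ is infinite.

Let $\W_k$ be the image of $\W$ in $\GL_d(\Z/p^k)$, and let $n_k$ be the cardinality of the image of $T_\kappa$ in $\W_k$. Then $n_k\to\infty$. As the size of a conjugacy class, $n_k$ divides $|\W_k|$, so its part prime to $p$ divides $|\GL_d(\FF_p)|$. Hence its $p$-part tends to infinity.
\end{proof}

Suppose that $\Gamma$ is connected and of spherical type. Let $\Delta\in\A$ be the element represented by a reduced word for the longest element $w_0$ of $\W$. Put $\delta=\Delta$ if $w_0$ is central in $\W$, and $\delta=\Delta^2$ otherwise. Then $\delta$ generates $Z(\A)$ \cite{BS72,Del72}, and $\theta(\delta)$ generates $Z(\W)$. Moreover $\ell_\kappa(\Delta)=|T_\kappa|$. Let $c(\Gamma)$ be the greatest common divisor of the integers $\ell_\kappa(\delta)$. Counting reflections gives Table \ref{table-c}.

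\begin{table}[ht]
\[
\begin{array}{c|ccccccccc}
b(\Gamma)=1&A_n\ (n\ge2)&D_n\ (n\text{ even})&D_n\ (n\text{ odd})&E_6&E_7&E_8&H_3&H_4\\ \hline
c(\Gamma)&n(n+1)&n(n-1)&2n(n-1)&72&63&120&15&60
\end{array}
\]
\[
\begin{array}{c|c}
b(\Gamma)=1&I_2(m)\ (m\text{ odd})\\ \hline
c(\Gamma)&2m
\end{array}
\qquad\quad
\begin{array}{c|ccc}
b(\Gamma)=2&B_n&F_4&I_2(m)\ (m\text{ even})\\ \hline
c(\Gamma)&n&12&m/2
\end{array}
\]
\caption{The invariants $b$ and $c$ for connected $\Gamma\neq A_1$ of spherical type.}\label{table-c}
\end{table}

If $\Gamma$ is connected and not of spherical type, put $\delta=1$. For every connected $\Gamma$, define
\[
\Lambda(\Gamma)=\hZ^{\K}/\hZ\,\ell(\delta),
\]
and let $\eta:\hA\to\Lambda(\Gamma)$ be the map induced by $\ell$. We have $\Lambda(A_1)=0$. For $\Gamma\neq A_1$,
\begin{equation}\label{eq-Lambda}
\Lambda(\Gamma)\cong
\begin{cases}
\hZ^{\,b(\Gamma)-1}\times\Z/c(\Gamma),\ \text{ with } c(\Gamma)\ge2,&\text{if $\Gamma$ is of spherical type,}\\
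\hZ^{\,b(\Gamma)}&\text{otherwise.}
\end{cases}
\end{equation}
Since $\hZ$ is torsion-free, we obtain the following.

\begin{lem}\label{lem-Lambda}
Let $\Gamma\neq A_1$ be connected. Then $\Lambda(\Gamma)\neq0$. The group $\Lambda(\Gamma)$ determines $b(\Gamma)$, whether $\Gamma$ is of spherical type, and, if it is, $c(\Gamma)$.
\end{lem}

\section{Commuting factorizations of the profinite completion}\label{sec-factor}

In this section $\Gamma$ is connected and has at least two vertices.

\begin{defn}
A subgroup $X$ of $\hA$ is \emph{negligible} if $\eta(X)=0$ and the image of $X$ in every finite quotient of $\W$ is central.
\end{defn}

Theorem \ref{thm-factor} asserts that one of $X$ and $Y$ is negligible.

Call a finite quotient $Q$ of $\W$ \emph{large} if the abelianization map of $\W$ factors through $Q$ and adjacent vertices of $\Gamma$ have non-commuting images in $Q$. Since $\W$ is residually finite, any finitely many finite quotients of $\W$ factor through a common large quotient. Large quotients are non-abelian, so $\hA$ is not negligible.

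Fix a large quotient $Q$, and denote images in $Q$ by a bar. The image $R$ of $T$ is the disjoint union of the conjugacy classes $R_\kappa=\overline{T_\kappa}$. Let $\hZ[R]$ be the free $\hZ$-module with basis $([r])_{r\in R}$. The group $Q$, and hence $\hA$, acts on it by conjugation of the basis elements. The next lemma is the finite-level form of a classical construction; see \cite{Tit66,DG01}.

\begin{lem}\label{lem-cocycle}
There is a continuous map $f:\hA\to\hZ[R]$ such that
\[
f(gh)=f(g)+g\cdot f(h)\quad(g,h\in\hA),\qquad f(s)=[\bar s]\quad(s\in S).
\]
It has the following properties.
\begin{enumerate}
\item[(i)] The sum of the coefficients of $f(g)$ on $R_\kappa$ is $\ell_\kappa(g)$.
\item[(ii)] If $\bar g$ is central in $Q$ and $h\in\hA$ commutes with $g$, then $h\cdot f(g)=f(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
Send $s\in S$ to $([\bar s],\bar s)$ in the profinite group $\hZ[R]\rtimes Q$. If $m=m_{s,t}$ is finite, the two sides of the Artin relation are sent to elements with the same second coordinate, and with first coordinates
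\[
\sum_{i=0}^{m-1}[(\bar s\bar t)^i\bar s]\qquad\text{and}\qquad\sum_{i=0}^{m-1}[(\bar t\bar s)^i\bar t].
\]
These sums agree because $(\bar t\bar s)^i\bar t=(\bar s\bar t)^{m-1-i}\bar s$. We obtain a homomorphism $\hA\to\hZ[R]\rtimes Q$, and $f$ is its first coordinate.

The two quantities in (i) are continuous homomorphisms which agree on $S$. In (ii) the element $g$ acts trivially on $R$, so
\[
f(g)+f(h)=f(gh)=f(hg)=f(h)+h\cdot f(g).\qedhere
\]
\end{proof}

\begin{lem}\label{lem-central}
Suppose that $\hA=XY$ with $[X,Y]=1$. Then one of $X$ and $Y$ has central image in every finite quotient of $\W$.
\end{lem}

\begin{proof}
Fix a large quotient $Q$ and a vertex $s$, and write $s=xy$ with $x\in X$ and $y\in Y$. Since $\bar s^2=1$, the element $\bar x^2=\bar y^{-2}$ lies in $\bar X\cap\bar Y$, which is central in $Q$. Therefore
\[
2[\bar s]=f(s^2)=f(x^2y^2)=f(x^2)+f(y^2).
\]
By Lemma \ref{lem-cocycle}(ii), $f(x^2)$ is fixed by $Y$ and $f(y^2)$ is fixed by $X$. So, for $g\in X$ and $h\in Y$, the operator $(1-g)(1-h)=(1-h)(1-g)$ kills $2[\bar s]$. This gives
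\[
[\bar s]+gh\cdot[\bar s]=g\cdot[\bar s]+h\cdot[\bar s].
\]
All four terms are basis elements, so $g$ or $h$ fixes $[\bar s]$. As $g$ and $h$ are arbitrary, $\bar s$ is centralized by $\bar X$ or by $\bar Y$.

Suppose that $\bar X$ centralizes $\bar s$ and that $\bar Y$ centralizes $\bar t$, where $t\in S$. Then $\bar x=\bar s\bar y^{-1}$ commutes with both $\bar X$ and $\bar Y$, so it is central. Also $\bar y$ commutes with $\bar t$. Thus $\bar s$ commutes with $\bar t$, and $s,t$ are not adjacent. Since $\Gamma$ is connected, one of $\bar X$ and $\bar Y$ centralizes all the generators, that is, it is central in $Q$.

Finally, suppose that $X$ is not central in a finite quotient $Q_1$ of $\W$, and that $Y$ is not central in a finite quotient $Q_2$. Then neither is central in a large quotient through which $Q_1$ and $Q_2$ factor. This contradicts what we just proved.
\end{proof}

In spherical type we need one more tool. Suppose that $\W$ is finite, and take $Q=\W$, so that $R=T$. Let $\Pu=\ker\theta$ be the pure Artin group. The kernel of $\hA\to\W$ is $\widehat\Pu$, and $f$ restricts to a homomorphism on it. For $g\in\hA$ and $s\in S$ we have
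\begin{equation}\label{eq-meridian}
f(gs^2g^{-1})=2[\bar g\,s\,\bar g^{-1}].
\end{equation}
The conjugates of the $s^2$ in $\A$ generate $\Pu$. Hence there are homomorphisms $\omega_r:\widehat\Pu\to\hZ$ such that $f(g)=2\sum_{r\in T}\omega_r(g)[r]$ for all $g\in\widehat\Pu$.

\begin{lem}\label{lem-heis}
Suppose that $\W$ is finite. Let $s,t$ be adjacent vertices, and put $u=tst\in T$, $\alpha=\omega_s-\omega_t$ and $\beta=\omega_u-\omega_t$. If $g,h\in\widehat\Pu$ commute, then $\alpha(g)\beta(h)=\alpha(h)\beta(g)$.
\end{lem}

\begin{proof}
For $r\in T$, let $L_r$ be a linear form on $V\otimes\mathbb C$ whose kernel is the fixed hyperplane of $r$. Let $M$ be the complement of all these hyperplanes. By Brieskorn's theorem \cite{Bri71}, $\Pu=\pi_1(M)$, and for $g\in\A$ and $v\in S$ the element $gv^2g^{-1}$ is a positive meridian of the hyperplane of $\bar gv\bar g^{-1}$. By \eqref{eq-meridian}, the restriction of $\omega_r$ to $\Pu$ is therefore the winding number of $L_r$ around $0$.

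The reflections $s,t,u$ are distinct, and their hyperplanes share a subspace of codimension $2$. We may thus rescale the forms so that $L_u=L_s-L_t$. The map $L_s/L_t:M\to\mathbb C\setminus\{0,1\}$ induces a homomorphism from $\Pu$ to a free group of rank $2$. Since $L_s/L_t-1=L_u/L_t$, its winding numbers around $0$ and $1$ are $\alpha$ and $\beta$. Sending the two free generators to elementary matrices and passing to completions, we obtain a homomorphism
\[
\widehat\Pu\longrightarrow\GL_3(\hZ),\qquad g\longmapsto\begin{pmatrix}1&\alpha(g)&*\\0&1&\beta(g)\\0&0&1\end{pmatrix}.
\]
Two such matrices commute exactly when the stated identity holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-factor}]
By Lemma \ref{lem-central}, we may assume that $X$ satisfies (i). Let $x\in X$. We must show that $\eta(x)=0$.

For every large quotient $Q$, the group $X$ acts trivially on $R$, so the orbits of $Y$ on $R$ are the classes $R_\kappa$. By Lemma \ref{lem-cocycle}(ii), the coefficients of $f(x)$ are constant on each $R_\kappa$. Lemma \ref{lem-cocycle}(i) then gives
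\begin{equation}\label{eq-divisible}
\ell_\kappa(x)\in|R_\kappa|\,\hZ.
\end{equation}

\underline{Case $\Gamma$ not of spherical type:} Let $p^a$ be a prime power, and let $Q$ be a large quotient mapping onto the quotient provided by Lemma \ref{lem-class-size}. The size of a conjugacy class is a multiple of the size of its image in any quotient, so $p^a$ divides $|R_\kappa|$. By \eqref{eq-divisible}, $\ell_\kappa(x)$ is divisible by every prime power. Hence $\ell_\kappa(x)=0$.

\underline{Case $\Gamma$ of spherical type:} Take $Q=\W$. Since $\bar x\in Z(\W)=\langle\theta(\delta)\rangle$, one of $x$ and $x\delta^{-1}$ lies in $\widehat\Pu$. Call it $z$. Then $\eta(z)=\eta(x)$, and $z$ commutes with $Y$. As above, $\omega_r(z)$ depends only on the conjugacy class of $r$.

Let $s,t$ be adjacent vertices, and keep the notation of Lemma \ref{lem-heis}. Since $u$ is conjugate to $s$, we have $\alpha(z)=\beta(z)=\omega_s(z)-\omega_t(z)$. Choose $y\in Y$ with $\bar ys\bar y^{-1}=u$, and put $h=ys^2y^{-1}s^{-2}$. The subgroup $Y$ is normal in $\hA$, so $h\in Y\cap\widehat\Pu$ and $h$ commutes with $z$. By \eqref{eq-meridian}, $f(h)=2[u]-2[s]$, so $\alpha(h)=-1$ and $\beta(h)=1$. Lemma \ref{lem-heis} yields $\alpha(z)=-\beta(z)$, and therefore $\omega_s(z)=\omega_t(z)$.

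Since $\Gamma$ is connected, all the $\omega_r(z)$ are equal to a single $a\in\hZ$. Then $\ell_\kappa(z)=2a|T_\kappa|$ for all $\kappa$. So $\ell(z)=a\,\ell(\Delta^2)$ lies in $\hZ\,\ell(\delta)$, as required.
\end{proof}

\begin{corl}\label{cor-many}
Suppose that $\hA=X_1\cdots X_k$, where the subgroups $X_i$ commute pairwise. Then all the $X_i$ but one are negligible.
\end{corl}

\begin{proof}
Since $\hA$ is not negligible, some $X_j$ is not negligible. Apply Theorem \ref{thm-factor} to $X_j$ and the product of the other factors.
\end{proof}

\begin{corl}\label{cor-centre}
For every connected Coxeter graph $\Gamma$, we have $\ell(Z(\hA))=\hZ\,\ell(\delta)$.
\end{corl}

\begin{proof}
This is clear for $A_1$. Otherwise, Theorem \ref{thm-factor} applied to $Z(\hA)$ and $\hA$ shows that $Z(\hA)$ is negligible, which gives one inclusion. The other holds because $Z(\hA)$ is closed and contains $\delta$.
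\end{proof}

\section{Pairing the irreducible components}\label{sec-pairing}

\begin{defn}
A \emph{test group} is a finite group which has trivial centre, is directly indecomposable, and is not perfect. For a finite group $Q$, we denote by $e(\Gamma,Q)$ the number of epimorphisms $\A[\Gamma]\to Q$.
\end{defn}

\begin{rem}\label{rem-test}
The symmetric group $\Sym_n$ is a test group for $n\ge3$. So is $U\rtimes H$, whenever $H$ is a finite non-perfect group and $U$ is a faithful irreducible $\FF_pH$-module. Indeed, $U$ is then its own centralizer, so it is the unique minimal normal subgroup, and it is not central.
\end{rem}

\begin{defn}\label{def-linked}
Two connected Coxeter graphs $\Gamma$ and $\Omega$, both different from $A_1$, are \emph{linked} if:
\begin{enumerate}
\item[(a)] $\Lambda(\Gamma)\cong\Lambda(\Omega)$;
\item[(b)] $e(\Gamma,Q)=e(\Omega,Q)$ for every test group $Q$;
\item[(c)] every centreless finite quotient of $\W[\Gamma]$ is a quotient of $\A[\Omega]$, and the same holds with $\Gamma$ and $\Omega$ exchanged.
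\end{enumerate}
\end{defn}

\begin{prop}\label{prop-pairing}
Let $\Gamma$ and $\Omega$ be Coxeter graphs with $\widehat{\A[\Gamma]}\cong\widehat{\A[\Omega]}$. Then $\Gamma$ and $\Omega$ have the same number of components of type $A_1$, and there is a bijection between their other components under which corresponding components are linked.
\end{prop}

\begin{proof}
Let $(\Gamma_i)_{i\in I}$ and $(\Omega_j)_{j\in J}$ be the components. Identify the two completions with a single group
\[
G=\prod_{i\in I}G_i=\prod_{j\in J}H_j,\qquad G_i=\widehat{\A[\Gamma_i]},\quad H_j=\widehat{\A[\Omega_j]},
\]
and let $\pi_i:G\to G_i$ be the projection. Let $C$ be the group of continuous homomorphisms $G\to\mathbb Q/\Z$ that vanish on $Z(G)$. Let $C_i\subseteq C$ consist of those that vanish on $G_k$ for all $k\neq i$. Let $C'_j\subseteq C$ consist of those that vanish on $H_k$ for all $k\neq j$. Then
\[
C=\bigoplus_{i\in I}C_i=\bigoplus_{j\in J}C'_j.
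\]
By Corollary \ref{cor-centre}, the elements of $C_i$ are the characters that factor through $\eta\circ\pi_i$. So $C_i$ is the Pontryagin dual of $\Lambda(\Gamma_i)$, and $C_i\neq0$ exactly when $\Gamma_i\neq A_1$. The same holds for $C'_j$.

Suppose that $\Gamma_i\neq A_1$. The subgroups $\pi_i(H_j)$ commute pairwise, and their product is $G_i$. By Corollary \ref{cor-many}, there is an index $\sigma(i)\in J$ such that $\pi_i(H_k)$ is negligible for all $k\neq\sigma(i)$. Every element of $C_i$ vanishes on these $H_k$, so $0\neq C_i\subseteq C'_{\sigma(i)}$. In particular, $\Omega_{\sigma(i)}\neq A_1$.

By symmetry, for each $j$ with $\Omega_j\neq A_1$ there is an index $\tau(j)$ with $0\neq C'_j\subseteq C_{\tau(j)}$. Since the two sums are direct, $\sigma$ and $\tau$ are inverse bijections, and $C_i=C'_{\sigma(i)}$. By duality, $\Gamma_i$ and $\Omega_{\sigma(i)}$ satisfy (a).

Let $Q$ be a test group and let $\varphi:G\to Q$ be an epimorphism. The subgroups $\varphi(G_i)$ commute pairwise and generate $Q$. As $Z(Q)=1$, the group $Q$ is their direct product. So $\varphi$ is non-trivial on exactly one $G_i$, and likewise on exactly one $H_j$. Choose a non-zero homomorphism $\chi:Q\to\mathbb Q/\Z$. Since $\varphi(Z(G))=1$, the character $\chi\circ\varphi$ is a non-zero element of $C_i\cap C'_j$. Thus $j=\sigma(i)$. It follows that an epimorphism $G\to Q$ factors through $G_i$ if and only if it factors through $H_{\sigma(i)}$. This proves (b).

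If $Q$ is a centreless finite quotient of $\W[\Gamma_i]$, then the composition $G\to G_i\to Q$ kills $H_k$ for all $k\neq\sigma(i)$. Hence it maps $H_{\sigma(i)}$ onto $Q$. Together with the symmetric statement, this proves (c).

Finally, $b(\Gamma)=b(\Omega)$ because both are the rank of the abelianization of $G$. By Lemma \ref{lem-Lambda}, $b(\Gamma_i)=b(\Omega_{\sigma(i)})$. Since $b$ is additive over components, the numbers of components of type $A_1$ agree.
\end{proof}

\section{Profinite rigidity of Artin groups of spherical type}\label{sec-spherical}

It remains to show that linked graphs of spherical type are isomorphic. We will often use that two commuting elements $g,h$ with $ghg=hgh$ are equal.

\begin{thm}[Kolay {\cite[Theorem 1]{Kol23}}]\label{thm-Kolay}
Let $n\ge5$. Every non-abelian finite quotient of $\B_n$ has order at least $n!$. If equality holds, the quotient map is the standard map $\B_n\to\Sym_n$ followed by an isomorphism.
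\end{thm}

The next consequence is part of \cite[Theorem 1.5]{GHP} and of \cite[Theorem B]{HNRSV}. We recall the short argument.

\begin{lem}\label{lem-ABD}
Let $n\ge5$ and $\Gamma\in\{A_{n-1},B_n,D_n\}$. Then $\Sym_n$ is a quotient of $\A[\Gamma]$, and every non-abelian finite quotient of $\A[\Gamma]$ has order at least $n!$.
\end{lem}

\begin{proof}
The group $\Sym_n$ is a quotient of $\W[\Gamma]$. The graph $\Gamma$ consists of a path of type $A_{n-1}$ and at most one further vertex, which commutes with some vertex of the path. If the vertices of the path commute in a quotient, they have the same image, and the quotient is abelian. So a non-abelian quotient of $\A[\Gamma]$ contains a non-abelian quotient of $\B_n$.
\end{proof}

For a prime $p$, let $\Aff(p)$ be the group of maps $x\mapsto\lambda x+a$ of $\FF_p$ with $\lambda\neq0$. We call $\lambda$ the \emph{ratio} of the map. An element of ratio different from $1$ is a \emph{homothety}, and it has a unique fixed point. Two non-trivial elements commute if and only if they are both translations, or both homotheties with the same fixed point. In particular, only the identity commutes with two non-commuting elements.

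\begin{lem}\label{lem-aff}
Let $g,h\in\Aff(p)$ be non-commuting elements with ratios $\lambda,\mu$.
\begin{enumerate}
\item[(i)] We have $ghg=hgh$ if and only if $\lambda=\mu$ and $\lambda^2-\lambda+1=0$. In this case $\lambda^6=1$.
\item[(ii)] We have $(gh)^k=(hg)^k$ if and only if $(gh)^k=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Either condition in (i) forces $\lambda=\mu\neq1$. After conjugation, $g(x)=\lambda x$ and $h(x)=\lambda x+a$ with $a\neq0$. Then $hgh(x)-ghg(x)=(\lambda^2-\lambda+1)a$, which proves (i). The relation in (ii) says that $(gh)^k$ commutes with $g$, and hence also with $h$.
\end{proof}

\begin{lem}\label{lem-ratios}
Let $\Gamma$ be one of $A_n$, $B_n$, $D_n$, $F_4$, and let $\varphi:\A[\Gamma]\to\Aff(p)$ be a homomorphism with non-abelian image. Then the ratio of every element of the image is a sixth root of unity.
\end{lem}

\begin{proof}
Identifying the two ends of every edge labelled $3$ makes $\A[\Gamma]$ abelian. So some edge $\{s,t\}$ labelled $3$ has non-commuting images. By Lemma \ref{lem-aff}(i), the common ratio $\lambda$ of the images of the generators in the class $\kappa$ of $s$ satisfies $\lambda^6=1$. This settles types $A$ and $D$.

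In types $B$ and $F$ there is one other class. Let $\{u,v\}$ be the edge labelled $4$, with $u\in\kappa$, and let $\mu$ be the ratio of $\varphi(v)$. If $\varphi(u)$ and $\varphi(v)$ do not commute, then $(\lambda\mu)^2=1$ by Lemma \ref{lem-aff}(ii), so $\mu^6=1$. If they commute, then $\varphi(v)$ commutes with all of $\varphi(\kappa)$, so $\varphi(v)=1$.
\end{proof}

\begin{prop}\label{prop-spherical}
If $\Gamma$ and $\Omega$ are linked and $\Gamma$ is of spherical type, then $\Gamma\cong\Omega$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-Lambda}, $\Omega$ is of spherical type, $b(\Gamma)=b(\Omega)$ and $c(\Gamma)=c(\Omega)$. Suppose that $\Gamma\not\cong\Omega$. We go through the coincidences in Table \ref{table-c}, exchanging $\Gamma$ and $\Omega$ when convenient.

\underline{Case $\Gamma=I_2(m)$:} The pair $(b,c)$ determines $m$, so $\Omega$ is not dihedral. It is not of type $E$ or $H$ either, since in these types $b=1$ and $c\not\equiv2\pmod4$. So Lemma \ref{lem-ratios} applies to $\Omega$.

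Choose a prime $p\equiv1\pmod{2m}$ and an element $\zeta\in\FF_p^\times$ of order $2m$. Let $Q=\FF_p\rtimes\langle\zeta\rangle\subseteq\Aff(p)$, which is a test group. Since $2m\ge8$, it is not a quotient of $\A[\Omega]$.

If $m$ is odd, then $\A[\Gamma]=\langle u,v\mid u^m=v^2\rangle$, and we send $u$ to $x\mapsto\zeta^2x$ and $v$ to $x\mapsto1-x$. If $m$ is even, then $\A[\Gamma]=\langle u,v\mid u^{m/2}v=vu^{m/2}\rangle$, and we send $u$ to $x\mapsto\zeta^4x$ and $v$ to $x\mapsto\zeta x+1$. In both cases the two images do not commute and their ratios generate $\langle\zeta\rangle$, so they generate $Q$. This contradicts (b).

From now on neither graph is dihedral.

\underline{Case $b=2$:} The only possibility is $\{\Gamma,\Omega\}=\{F_4,B_{12}\}$. Killing the two generators of one class maps $\A[F_4]$ onto $\B_3$, hence onto $\Sym_3$. By Lemma \ref{lem-ABD}, $\Sym_3$ is not a quotient of $\A[B_{12}]$. This contradicts (b).

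\underline{Case $\Gamma$ of type $E$ or $H$:} The values of $c$ up to $120$ in type $D$ are $12$, $30$, $40$, $56$, $84$ and $90$. Among $72,63,120,15,60$, only $72$ has the form $n(n+1)$. So $\Gamma=E_6$ and $\Omega=A_8$. The group $\W[E_6]$ is centreless of order $51840<9!$. By Theorem \ref{thm-Kolay} it is not a quotient of $\B_9$, which contradicts (c).

\underline{Case $\Gamma$ and $\Omega$ of type $A$ or $D$:} Let $\Gamma\in\{A_{n-1},D_n\}$ and $\Omega\in\{A_{n'-1},D_{n'}\}$. The values $n=3$ and $n=4$ give $c=6$ and $c=12$, while $n\ge5$ gives $c\ge20$. If $n,n'\ge5$, then (b) applied to $\Sym_n$ and $\Sym_{n'}$, together with Lemma \ref{lem-ABD}, gives $n=n'$. So $n=n'$ in all cases. We may assume that $\Gamma=D_n$ and $\Omega=A_{n-1}$, and $n$ is even by Table \ref{table-c}.

Identifying the two ends $s,s'$ of the fork of $D_n$ gives an epimorphism $\A[D_n]\to\B_n$. Therefore $e(D_n,Q)>e(A_{n-1},Q)$ as soon as some epimorphism $\A[D_n]\to Q$ separates $s$ from $s'$. To contradict (b), it suffices to find such an epimorphism onto a test group.

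For $n=4$, take $Q=\Sym_4$. Send the central vertex to $(2\,3)$, the vertex $s'$ to $(3\,4)$, and the other two leaves to $(1\,2)$.

For $n\ge6$, take $Q=\W[D_n]/Z(\W[D_n])=U\rtimes\Sym_n$. Here $U$ is the space of vectors of even weight in $\FF_2^n$, modulo the constant vectors. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\FF_2^n$. If $v_i\neq v_j$, then $v+(i\,j)\cdot v=\varepsilon_i+\varepsilon_j$, and the orbit of this vector spans $U$. So $U$ is irreducible. It is faithful because a $3$-cycle acts non-trivially. By Remark \ref{rem-test}, $Q$ is a test group. The images of $s$ and $s'$ differ by $\varepsilon_{n-1}+\varepsilon_n$, which is non-zero in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
The ``if'' direction is clear. Suppose that $\widehat{\A[\Gamma]}\cong\widehat{\A[\Omega]}$. By Proposition \ref{prop-pairing}, the two graphs have the same number of components, and the same number of components of type $A_1$. By Proposition \ref{prop-spherical}, the pairing sends every other spherical component of either graph to an isomorphic component. Hence $\Gamma_\sph\cong\Omega_\sph$. Lemma \ref{lem-cancel} now gives $\widehat{\A[\Gamma_\ns]}\cong\widehat{\A[\Omega_\ns]}$.
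\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Theorem \ref{thm-general}, $\Gamma=\Gamma_\sph\cong\Omega_\sph$, and $\Omega$ has as many components as $\Gamma$. So $\Omega=\Omega_\sph\cong\Gamma$.
\end{proof}

\begin{rem}
Liu \cite[Theorem 1.1]{Liu26} proved the conclusion of Theorem \ref{mainthm} when $\A[\Gamma]$ is right-angled. By Theorem \ref{thm-general}, it therefore also holds when $\A[\Gamma]$ is the direct product of an Artin group of spherical type and a right-angled Artin group.
\end{rem}

\section{The case of affine components}\label{sec-affine}

The connected affine graphs are $\wt A_n$ ($n\ge1$), $\wt B_n$ ($n\ge3$), $\wt C_n$ ($n\ge2$), $\wt D_n$ ($n\ge4$), $\wt E_6$, $\wt E_7$, $\wt E_8$, $\wt F_4$ and $\wt G_2$. Let $q(\Gamma)$ be the least order of a non-abelian finite quotient of $\A[\Gamma]$. We use the following result, which is not needed elsewhere in the paper.

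\begin{thm}[Hughes--Ng--Ragosta--Scherich--Verberne {\cite[Theorem C]{HNRSV}}]\label{thm-HNRSV}
For $n\ge5$ and $\Gamma\in\{\wt A_{n-1},\wt B_n,\wt C_n,\wt D_n\}$, we have $q(\Gamma)=n!$. For $k=6,7,8$, we have $q(\wt E_k)=|\W[E_k]/Z(\W[E_k])|$.
\end{thm}

The eleven remaining connected affine graphs will be called \emph{small}. They are listed in Table \ref{table-small}, grouped according to the value of $b$.

\begin{table}[ht]
\[
\begin{array}{c|ccc|ccccc|ccc}
&\multicolumn{3}{c|}{b=1}&\multicolumn{5}{c|}{b=2}&\multicolumn{3}{c}{b=3}\\
\Gamma&\wt A_2&\wt A_3&\wt D_4&\wt A_1&\wt B_3&\wt B_4&\wt F_4&\wt G_2&\wt C_2&\wt C_3&\wt C_4\\ \hline
e(\Gamma,\Aff(7))&672&84&84&1008&168&84&168&252&\ge336&252&84
\end{array}
\]
\caption{The small affine graphs.}\label{table-small}
\end{table}

\begin{lem}\label{lem-small}
Two small graphs which are linked are isomorphic.
\end{lem}

\begin{proof}
We first verify Table \ref{table-small}. The group $\A[\wt A_1]$ is free of rank $2$. There are $24$ pairs of ratios generating $\FF_7^\times$, and each is realized by $42$ non-commuting pairs, which gives $1008$. Killing either end of $\wt C_2$ maps $\A[\wt C_2]$ onto $\A[I_2(4)]$, hence onto $\Z*\Z/2$. The latter has $7\cdot4\cdot6=168$ epimorphisms onto $\Aff(7)$, which gives the bound $336$.

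For the other nine graphs, identifying the ends of all edges labelled $3$ makes the Artin group abelian. So an epimorphism onto $\Aff(7)$ sends some such edge to a non-commuting pair $g,h$. By Lemma \ref{lem-aff}(i), these are homotheties with a common ratio $\lambda\in\{3,5\}$ and distinct fixed points. There are $2\cdot7\cdot6=84$ such pairs, and each generates $\Aff(7)$. All generators of the same class go to homotheties of ratio $\lambda$, and two of these commute only if they are equal. A generator commuting with both $g$ and $h$ goes to $1$. This gives $84$ for $\wt A_3$, $\wt D_4$, $\wt B_4$ and $\wt C_4$. It gives $2\cdot84$ for $\wt F_4$, where the pair may lie in either class. For $\wt A_2$, the three fixed points are arbitrary but not all equal, which gives $2(7^3-7)$.

For $\wt B_3$, $\wt G_2$ and $\wt C_3$, the generators in the class of the pair take only the values $g$ and $h$. The image $t$ of any other generator commutes with one of them, say $g$, and satisfies $(th)^k=(ht)^k$. Here $k=3$ for $\wt G_2$, and $k=2$ otherwise. By Lemma \ref{lem-aff}(ii), either $t=1$, or $t$ has the fixed point of $g$ and a ratio $\mu$ with $(\lambda\mu)^k=1\neq\lambda\mu$. This leaves $k$ choices, so we get $2\cdot84$ for $\wt B_3$ and $3\cdot84$ for $\wt G_2$. In $\wt C_3$ there are two such generators. They commute, and their images would have distinct fixed points if both were non-trivial. This gives $3\cdot84$.

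Since $\Aff(7)$ is a test group, two pairs of graphs remain to be separated.

\underline{Case $\{\wt B_3,\wt F_4\}$:} Repeat the count in $\Sym_3=\Aff(3)$. There are now $6$ pairs $g,h$, and in $\wt B_3$ we must have $t=1$. So $e(\wt B_3,\Sym_3)=6$, whereas $e(\wt F_4,\Sym_3)=12$.

\underline{Case $\{\wt A_3,\wt D_4\}$:} An epimorphism onto $\Sym_4$ sends all generators to transpositions, or all to $4$-cycles. Each of these two conjugacy classes consists of three commuting pairs, and elements of different pairs satisfy the braid relation without commuting. So each class gives $3\cdot2\cdot2^4=96$ homomorphisms with non-abelian image for $\wt A_3$, and $6\cdot2\cdot2^4=192$ for $\wt D_4$. Those using $4$-cycles are all surjective, and so is at least one of those using transpositions. Thus $e(\wt A_3,\Sym_4)\le192<e(\wt D_4,\Sym_4)$.
\end{proof}

\begin{lem}\label{lem-AD-affine}
For $n\ge5$, the graphs $\wt A_{n-1}$ and $\wt D_n$ are not linked.
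\end{lem}

\begin{proof}
Choose a prime $p>n$, and let $U\subset\FF_p^n$ be the space of vectors whose coordinates sum to zero. Then $Q=U\rtimes\Sym_n$ is a test group. Both graphs contain a path $\sigma_1,\dots,\sigma_{n-1}$ generating $\B_n$.

The group $\A[\wt A_{n-1}]$ retracts onto $\B_n$: send the extra generator to $\gamma\sigma_{n-1}\gamma^{-1}$, where $\gamma=\sigma_1\cdots\sigma_{n-1}$. Reducing the root lattice modulo $p$ gives an epimorphism $\A[\wt A_{n-1}]\to\W[\wt A_{n-1}]\to Q$. It maps $\B_n$ into $\Sym_n$, so it does not factor through the retraction. Hence $e(\wt A_{n-1},Q)>e(A_{n-1},Q)$.

The graph $\wt D_n$ has two extra vertices $\tau$ and $\tau'$, adjacent to $\sigma_2$ and $\sigma_{n-2}$ respectively. Its Artin group retracts onto $\B_n$ by $\tau\mapsto\sigma_1$ and $\tau'\mapsto\sigma_{n-1}$. Let $\varphi:\A[\wt D_n]\to Q$ be an epimorphism, and let $\bar\varphi$ be the induced map onto $\Sym_n$. As in Lemma \ref{lem-ABD}, the group $\bar\varphi(\B_n)$ is non-abelian. By Theorem \ref{thm-Kolay}, the restriction of $\bar\varphi$ to $\B_n$ is the standard map up to an automorphism of $\Sym_n$.

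The element $\bar\varphi(\tau)$ is conjugate to $\bar\varphi(\sigma_1)$, and it commutes with $\bar\varphi(\sigma_i)$ for all $i\neq2$. The centralizer of $\Sym_2\times\Sym_{n-2}$ in $\Sym_n$ is $\Sym_2$, so $\bar\varphi(\tau)=\bar\varphi(\sigma_1)$. Write $\varphi(\tau)=v\,\varphi(\sigma_1)$ with $v\in U$. The relations of $\tau$ with $\sigma_1$ and $\sigma_2$ give
\[
\sigma_1\cdot v=v,\qquad v+\sigma_1\sigma_2\cdot v=\sigma_2\cdot v.
\]
Since $\sigma_1$ acts on $U$ as an involution, applying it to the second equation gives $v+\sigma_2\cdot v=\sigma_1\sigma_2\cdot v$. Adding the last two equations yields $2v=0$, so $v=0$. Thus $\varphi(\tau)=\varphi(\sigma_1)$, and by symmetry $\varphi(\tau')=\varphi(\sigma_{n-1})$. So $\varphi$ factors through the retraction, and $e(\wt D_n,Q)=e(A_{n-1},Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-affine}]
By Propositions \ref{prop-pairing} and \ref{prop-spherical}, it suffices to show that two linked affine graphs $\Gamma$ and $\Omega$ are isomorphic. We have $b(\Gamma)=b(\Omega)$ by Lemma \ref{lem-Lambda}.

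If $\Gamma$ is small, then $\A[\Gamma]$ maps onto $\B_3$ or onto $\Z*\Z/2$. So $q(\Gamma)=6$, and this value is attained by the test group $\Sym_3$. If $\Gamma$ is not small, Theorem \ref{thm-HNRSV} shows that $q(\Gamma)$ is attained by $\Sym_n$ or by $\W[E_k]/Z(\W[E_k])$, which is a centreless quotient of $\W[\Gamma]$. By conditions (b) and (c), and by symmetry, $q(\Gamma)=q(\Omega)$.

The values of $q$ for $\wt E_6$, $\wt E_7$ and $\wt E_8$ are $51840$, $1451520$ and $348364800$, and none of them is a factorial. Moreover $b(\wt B_n)=2$ and $b(\wt C_n)=3$, while $b(\wt A_{n-1})=b(\wt D_n)=1$ for $n\ge5$. So if $\Gamma\not\cong\Omega$, then either both graphs are small, or $\{\Gamma,\Omega\}=\{\wt A_{n-1},\wt D_n\}$ with $n\ge5$. Lemmas \ref{lem-small} and \ref{lem-AD-affine} exclude both possibilities.
\end{proof}

\end{document}
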